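\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\monster}{U}
\def\indep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\dep}{\not\indep}

\title{Forking triviality and local character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Tong's theorem that a simple theory is $k$-trivial if and only if it is trivial. The proof turns any forking cycle of length at least three into a longer cycle over the same base, using only the basic rules of the forking calculus. It therefore also applies to thorn-forking in rosy theories.
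\end{abstract}
\maketitle

\section{Introduction}
In a simple theory, pairwise independent tuples need not be independent. The theories in which they always are, over every base, are called \textit{trivial}. Goode \cite{goode} introduced a hierarchy of weaker conditions. Call a finite sequence of tuples a \textit{cycle} if it is dependent but all its proper subsequences are independent. A theory is \textit{$k$-trivial} if it has no cycle of length $k+2$ over any base, so that triviality is the case $k=1$.

Goode proved that the hierarchy collapses for superstable theories \cite[Proposition 3]{goode}, and asked about stable ones \cite[Section 5]{goode}. The question was recently settled by Tong.

\begin{theorem}[{\cite[Theorem 2.18]{tong}}; Theorem \ref{collapse} below]\label{introcollapse}
Let $T$ be simple and let $k\in\N^+$. Then $T$ is $k$-trivial if and only if it is trivial.
\end{theorem}

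Combining this with results of Palac\'in \cite{palacin} and Walker \cite{walker}, Tong deduced that stable theories of bounded arity are trivial, and that stable $k$-distal theories are 2-distal.

The purpose of this note is to give a simpler proof of Theorem \ref{introcollapse}. Tong's proof, the only earlier one that we know of, starts from a cycle $(a,b_1,\dots,b_{k+1})$ over $D$ in a $(k+1)$-trivial theory, and takes many copies of $(b_1,\dots,b_{k+1})$ that are independent over $Da$. A transfinite induction carrying three simultaneous conditions shows that the entries of these copies are independent over $D$. A Morley sequence is then extracted by the Erd\H{o}s--Rado theorem, and Kim's lemma, applied to a dividing formula, gives a contradiction.

We take the same copies, but verify nothing while constructing them. By local character, their entries are dependent over $D$, and so contain a cycle. Cut this cycle just before the last copy that it meets. The two pieces are independent over $Da$ but not over $D$, so \textit{both of them fork with $a$}. This alone forces the new cycle to be longer than the old one.

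The cut replaces the three-part induction, and local character replaces the extraction and Kim's lemma. Formulas and indiscernible sequences do not appear, and we never need to reorder an independent sequence. The only input is the textbook list of properties in Fact \ref{calculus}.

We work in a monster model $\monster$ of a complete theory $T$. Sets and tuples are \textit{small}, meaning that their size is below a fixed large limit cardinal in which $\monster$ is saturated and strongly homogeneous. Tuples may be infinite, but the proof is unchanged if they are required to be finite.

\subsection{Structure of the paper}
Section \ref{sec2} contains the whole proof, whose substance is Proposition \ref{longer}. Section \ref{sec3}, which is not needed for Theorem \ref{introcollapse}, extends the result to abstract independence relations and shows that it fails for these without local character.

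\subsection{Acknowledgements}
Taking independent copies over $Da$, and examining a minimal dependent configuration among them, are ideas from Tong's proof. Our use of local character is the classical argument that a tuple cannot fork with every member of a long independent sequence. Lemma \ref{basic} is folklore (compare \cite[Lemma 2.8]{tong}). For algebraic independence in geometric theories, it was already known that triangles give rise to $n$-gons; see \cite[Fact 7.5]{chernikovhempel}.

\section{Triviality of forking}\label{sec2}
In this section $T$ is simple, and $\indep$ denotes non-forking independence.

\subsection{Preliminaries on forking}
The following properties are due to Shelah and Kim; see \cite{kim} or \cite[Section 7.2]{tentziegler}.

\begin{fact}\label{calculus}
Let $A,B,C,D$ be small sets and $b$ a tuple.
\begin{enumerate}[(i)]
    \item \textsc{(Invariance)} Automorphisms of $\monster$ preserve $\indep$.
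    \item \textsc{(Symmetry)} If $A\indep_D B$, then $B\indep_D A$.
    \item \textsc{(Transitivity)} $A\indep_D BC$ if and only if $A\indep_D B$ and $A\indep_{DB}C$.
    \item \textsc{(Finite Character)} If $A\dep_D B$, then $A\dep_D B_0$ for some finite $B_0\subseteq B$.
    \item \textsc{(Existence)} There is $b'\equiv_D b$ such that $b'\indep_D B$.
    \item \textsc{(Local Character)} There is $B_0\subseteq B$ such that $|B_0|\leq |T|+|A|$ and $A\indep_{B_0}B$.
\end{enumerate}
\end{fact}

Property (vi) is often stated for finite $A$. The general case follows on taking the union of the sets $B_0$ given by the finite subsets of $A$. We will use without comment \textsc{Symmetry} and the monotonicity contained in (iii). Applying (iii) in each direction gives the rule
\begin{equation}\label{rule}
    \text{if } A\indep_D B \text{ and } A\indep_{DB}C, \text{ then } A\indep_D C.
\end{equation}

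\subsection{Cycles}
Our definitions agree with those of \cite{tong}. We write $Q+P$ for the concatenation of two sequences.

\begin{defn}
A sequence of tuples $(c_i)_{i\in I}$ is \textit{$D$-independent} if $c_i\indep_D c_{<i}$ for every $i\in I$, and \textit{$D$-dependent} otherwise. An \textit{$m$-cycle over $D$} is a $D$-dependent sequence of length $m$ whose proper subsequences are all $D$-independent.

The theory $T$ is \textit{$k$-trivial} if no small set has a $(k+2)$-cycle over it, and \textit{trivial} if it is 1-trivial.
\end{defn}

\begin{lemma}\label{basic}
Let $D$ be a small set.
\begin{enumerate}[(i)]
    \item For finite sequences $Q$ and $P$, the sequence $Q+P$ is $D$-independent if and only if $Q$ and $P$ are $D$-independent and $P\indep_D Q$.
    \item If $(c_1,\dots,c_m)$ is a cycle over $D$ and $m\geq 3$, then so is $(c_1c_2,c_3,\dots,c_m)$.
\end{enumerate}
\end{lemma}
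\begin{proof}
(i) Write $P=(p_1,\dots,p_r)$. By \textsc{Transitivity}, $p_j\indep_D Qp_{<j}$ if and only if $p_j\indep_D p_{<j}$ and $p_j\indep_{Dp_{<j}}Q$. Taken over all $j$, the first of these two conditions says that $P$ is $D$-independent. The second says that $P\indep_D Q$, by \textsc{Transitivity} again.

(ii) The new sequence is $D$-dependent because $c_m\dep_D c_{<m}$. Each of its proper subsequences is a proper subsequence of the old one, possibly with the first two terms merged, and so is $D$-independent.
\end{proof}

\subsection{The collapse}
By Lemma \ref{basic}(ii), cycles can be shortened. We now show that they can be lengthened.

\begin{prop}\label{longer}
If there is a cycle over $D$ of length at least $3$, then there is a longer cycle over $D$.
\end{prop}
\begin{proof}
Write the cycle as $(b_1,\dots,b_n,a)$, where $n\geq 2$. Then $b:=(b_1,\dots,b_n)$ is a $D$-independent sequence, and
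\begin{equation}\label{row}
    b\dep_D a, \quad\text{but}\quad P\indep_D a \text{ for every proper subsequence $P$ of $b$.}
\end{equation}
Let $\lambda:=(|T|+|a|)^+$. By \textsc{Existence}, choose successively $b^i\equiv_{Da}b$ with $b^i\indep_{Da}b^{<i}$, for $i<\lambda$. Call each $b^i=(b^i_1,\dots,b^i_n)$ a \textit{row}. By \textsc{Invariance}, every row is $D$-independent and satisfies \eqref{row}. Let $S:=b^0+b^1+\cdots$ be the concatenation of all the rows.

\medskip
\textit{The sequence $S$ contains a cycle.} By \textsc{Local Character}, $a\indep_{B_0}DS$ for some $B_0\subseteq DS$ with $|B_0|<\lambda$. Since $\lambda$ is regular, $B_0\subseteq Db^{<i}$ for some $i<\lambda$, and then $b^i\indep_{Db^{<i}}a$ by \textsc{Transitivity}. As $b^i\dep_D a$, rule \eqref{rule} gives $b^i\dep_D b^{<i}$. By \textsc{Finite Character} and Lemma \ref{basic}(i), $S$ has a finite $D$-dependent subsequence. A shortest one, say $C$, is a cycle over $D$.

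\medskip
\textit{This cycle is longer.} Write $C=Q+P$, where $P$ is the part of $C$ in the last row that it meets. Then $P\indep_{Da}Q$ by the choice of the rows. On the other hand, $P$ is $D$-independent because it lies in a row, and $Q$ is $D$-independent because it is shorter than $C$, so $P\dep_D Q$ by Lemma \ref{basic}(i). Applying rule \eqref{rule} once on each side, we obtain
\[P\dep_D a\qquad\text{and}\qquad Q\dep_D a.\]
By \eqref{row}, neither $P$ nor $Q$ is a proper subsequence of a row. Hence $P$ is a whole row and, since $n\geq 2$, $Q$ has at least two terms. So $C$ has length at least $n+2$.
\end{proof}

\begin{theorem}\label{collapse}
Let $k\in\N^+$ and let $D$ be a small set. There is a $(k+2)$-cycle over $D$ if and only if there is a $3$-cycle over $D$. In particular, $T$ is $k$-trivial if and only if it is trivial.
\end{theorem}
\begin{proof}
Given one cycle over $D$ of length at least $3$, Proposition \ref{longer} yields arbitrarily long cycles over $D$. Lemma \ref{basic}(ii) then yields cycles over $D$ of every length $m\geq 3$.
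\end{proof}

\section{Other independence relations}\label{sec3}
Now let $T$ be arbitrary. Cycles and $k$-triviality can be defined for any ternary relation $\indep$ on small sets, and Section \ref{sec2} used nothing about forking beyond Fact \ref{calculus}.

\begin{cor}\label{abstract}
Suppose that $\indep$ satisfies (i)--(vi) of Fact \ref{calculus}, where the bound in (vi) may be any small cardinal depending only on $A$. For each $k\in\N^+$, the relation $\indep$ is $k$-trivial if and only if it is trivial.
\end{cor}
\begin{proof}
Repeat Section \ref{sec2}, taking $\lambda$ to be an infinite successor cardinal above the bound for $a$.
\end{proof}

These hypotheses hold for every independence relation in the sense of Adler, and in particular for thorn-independence in a rosy theory \cite{adler,onshuus}.

Finally, we show that \textsc{Local Character} cannot be omitted. The example is the familiar relation of free amalgamation; see \cite{conant}.

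\begin{prop}
For each $k\geq 2$, there is a relation that satisfies (i)--(v) of Fact \ref{calculus} and is $k$-trivial but not $(k-1)$-trivial.
\end{prop}
\begin{proof}
Let $T$ be the theory of the random $(k+1)$-uniform hypergraph. Declare that $A\indep_D B$ if $A\cap B\subseteq D$ and every edge contained in $ABD$ is contained in $AD$ or in $BD$. Properties (i)--(iv) follow directly from this definition. For (v), the free amalgam of $Db$ and $DB$ over $D$ embeds in $\monster$ over $DB$, and $T$ has quantifier elimination.

The vertices of an edge form a $(k+1)$-cycle over $\emptyset$, so $\indep$ is not $(k-1)$-trivial. Now let $(c_1,\dots,c_m)$ be any cycle over $D$. The dependence $c_m\dep_D c_{<m}$ is witnessed either by a shared vertex outside $D$, or by an edge with a vertex in $c_m$ and $k$ further vertices. In both cases $c_m$ is already dependent over $D$ on at most $k$ of the earlier terms. Thus $m\leq k+1$, and $\indep$ is $k$-trivial.
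\end{proof}

\begin{thebibliography}{99}
\bibitem{adler} H. Adler, \textit{A geometric introduction to forking and thorn-forking}, J. Math. Log. \textbf{9} (2009), 1--20.
\bibitem{chernikovhempel} A. Chernikov and N. Hempel, \textit{On $n$-dependent groups and fields II}, arXiv:1912.02385.
\bibitem{conant} G. Conant, \textit{An axiomatic approach to free amalgamation}, J. Symb. Log. \textbf{82} (2017), 648--671.
\bibitem{goode} J. B. Goode, \textit{Some trivial considerations}, J. Symb. Log. \textbf{56} (1991), 624--631.
\bibitem{kim} B. Kim, \textit{Forking in simple unstable theories}, J. London Math. Soc. (2) \textbf{57} (1998), 257--267.
\bibitem{onshuus} A. Onshuus, \textit{Properties and consequences of thorn-independence}, J. Symb. Log. \textbf{71} (2006), 1--21.
\bibitem{palacin} D. Palac\'in, \textit{Generalized amalgamation and homogeneity}, J. Symb. Log. \textbf{82} (2017), 1409--1421.
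\bibitem{tentziegler} K. Tent and M. Ziegler, \textit{A Course in Model Theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.
\bibitem{tong} M. Tong, \textit{Higher-arity distality and forking triviality}, arXiv:2605.22314 (2026).
\bibitem{walker} R. Walker, \textit{Distality rank}, J. Symb. Log. \textbf{88} (2023), 704--737.
\end{thebibliography}
\end{document}
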